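\documentclass[12pt,reqno]{amsart}
\usepackage[paper=a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bTt}{\mathbb T^3}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\vU}{\boldsymbol U}
\newcommand{\vV}{\boldsymbol V}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vw}{\boldsymbol w}
\newcommand{\wB}{\widetilde B}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\pa}{\partial}
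\newcommand{\nm}[2]{\|#2\|_{#1}}
\newcommand{\ip}[2]{\big\langle #2\big\rangle_{#1}}
\DeclareMathOperator{\vol}{vol}

\title[Near Resonance: a Short Proof]{A Short Proof of Global Well-posedness for the Near Resonance Approximation of Rotating Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Sakellaris proved that the near resonance approximation of the rotating Navier-Stokes equations is globally well-posed in every $H^s$ space with $s\ge0$, for all rotation rates, all sizes of data and all aspect ratios of the three-dimensional torus. We give a short, self-contained proof of their theorem. Each near resonant triad is counted from whichever of its two longest wavevectors has the larger frequency, and the count is carried out in terms of two angles of the triad's triangle and the rotation of its plane. No elliptic integrals or planar topology are needed. The proof also allows a wider bandwidth: the logarithmic factor in the original hypothesis is removed, and the largest wavenumber is replaced by the smallest.
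\end{abstract}

\maketitle

\section{\bf Introduction}

We study the near resonance (NR) approximation of the rotating Navier-Stokes equations, introduced by Cheng and Sakellaris in \cite{CS}. This model keeps only those 3-mode interactions whose inertial wave frequencies cancel up to a prescribed bandwidth. The main theorem of \cite{CS} says that it is globally well-posed, because its nonlinearity obeys the estimates of a two-dimensional fluid. Our purpose is to prove that theorem by elementary means.

Let $\bTt$ be the flat torus with periods $(2\pi\sL_1,2\pi\sL_2,2\pi)$, where $\sL_1,\sL_2>0$. We index Fourier series by the physical wavevectors,
\[
\vu(x)=\sum_{n\in\Lambda}u_ne^{\ri n\cdot x},\qquad \Lambda:=\sL_1^{-1}\bZ\times\sL_2^{-1}\bZ\times\bZ,
\]
so that our $n$ is the $\check n$ of \cite{CS}. A {\bf triad} is a triple $(n,k,m)$ of nonzero elements of $\Lambda$ with $n+k+m=0$. For nonzero vectors of $\bR^3$, define the frequency and the frequency mismatch by
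\[
\om(n):=\frac{n_3}{|n|},\qquad \Phi(n,k,m):=\min_{\pm,\pm}\big|\om(n)\pm\om(k)\pm\om(m)\big|.
\]
A {\bf bandwidth} is a function $\delta\ge0$ on triads that is unchanged by permuting $n,k,m$ and by negating all three. It determines the {\bf NR set}
\[
\cN:=\big\{\text{triads }(n,k,m):\ \Phi(n,k,m)\le\delta(n,k,m)\big\},
\]
which has the same symmetries. Let $\cP$ be the Leray projection and let $\cL\vu:=\cP(e_3\times\cP\vu)$ be the Coriolis operator. Restricting the Fourier expansion of $\cP(\vu\cdot\nabla\vv)$ to $\cN$ gives
\begin{equation}\label{def:B}
\wB(\vu,\vv):=\sum_{(n,k,m)\in\cN}\ri\,(u_k\cdot m)\,\cP\big(v_me^{-\ri n\cdot x}\big).
\end{equation}
With viscosity $\mu>0$ and rotation rate $\Omega\in\bR$, the {\bf NR approximation} is
\begin{equation}\label{NR}
\pa_t\vU+\wB(\vU,\vU)=\Omega\cL\vU+\mu\Delta\vU,\qquad\nabla\cdot\vU=0.
\end{equation}

Throughout, $H^s$ is the Sobolev space of $\bR^3$-valued, div-free, zero-mean fields, with
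\[
\ip s{\vu,\vv}:=|\bTt|\sum_{n\ne0}|n|^{2s}\,u_{-n}\cdot v_n,\qquad \nm s\vu^2:=\ip s{\vu,\vu}.
\]
The dot product involves no conjugation. Weak solutions are specified in Definition \ref{def:wk}.

\begin{theorem}[{\bf Global well-posedness}]\label{thm:NR}
Suppose that, for some constant $\hat c>0$,
\begin{equation}\label{de:up}
\delta(n,k,m)\le\frac{\hat c}{\min\{|n|,|k|,|m|\}}.
\end{equation}
For any real $s\ge0$ and any $\vU_0\in H^s$, equation \eqref{NR} has a unique global weak solution with datum $\vU_0$. This solution belongs to $C([0,\infty);H^s)\cap L^2([0,\infty);H^{s+1})$, and for all $T\ge0$,
\begin{align}
\label{energy}\nm0{\vU(T)}^2+2\mu\int_0^T\nm1\vU^2\,\rd t&=\nm0{\vU_0}^2,\\
\label{global}\nm s{\vU(T)}^2+\mu\int_0^T\nm{s+1}\vU^2\,\rd t&\le\exp\big(\hat C\mu^{-2}\nm0{\vU_0}^2\big)\,\nm s{\vU_0}^2.
\end{align}
If $\vU,\vU'$ are two such solutions and $E:=\int_0^T\big(\nm{s+1}\vU^2+\nm{s+1}{\vU'}^2\big)\,\rd t$, then $\vw=\vU-\vU'$ satisfies
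\begin{equation}\label{stable}
\nm s{\vw(T)}^2+\mu\int_0^T\nm{s+1}\vw^2\,\rd t\le\exp\big(\hat C\mu^{-1}E\big)\,\nm s{\vw(0)}^2.
\end{equation}
The constant $\hat C$ depends only on $s,\hat c,\sL_1,\sL_2$, and its dependence on $\sL_1,\sL_2$ is smooth.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CS}. There $\delta\in[0,\frac12)$ is a function of $\max\{|n|,|k|,|m|\}$ subject to
\[
\delta\log\tfrac1\delta\le\frac{\hat c_1}{\max\{|n|,|k|,|m|\}},
\]
so \eqref{de:up} holds with $\hat c=\hat c_1/\log2$. The two global bounds of that theorem, and the two Lipschitz bounds of \cite[Lemma 6.5]{CS} to which it refers, follow from \eqref{global}, \eqref{stable} and $e^y\le1+ye^y$.
\end{remark}

As in \cite{CS}, well-posedness is a consequence of two estimates on $\wB$. The following version implies \cite[Theorem 1.3]{CS}.

\begin{theorem}[{\bf 2D-like estimates}]\label{thm:2D}
Assume \eqref{de:up}. Let $s\ge0$, $r:=\min\{s,1\}$ and $\vu,\vv,\vw\in H^{s+1}$. Then
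\begin{align}
\label{tri}\big|\ip s{\wB(\vu,\vv),\vw}\big|&\lesssim2^s\big(\nm0\vu\nm{s+1}\vv+\nm s\vu\nm1\vv\big)\nm{s+1}\vw,\\
\label{comm}\big|\ip s{\wB(\vu,\vw),\vw}\big|&\lesssim s2^s\big(\nm1\vu\nm s\vw+\nm{s+1-r}\vu\nm r\vw\big)\nm{s+1}\vw,
\end{align}
with implied constants depending only on $\hat c,\sL_1,\sL_2$.
\end{theorem}

The difficulty lies in showing that a wavevector $n$ is responsible for only $O(|n|^2)$ triads. In \cite{CS}, each triad is assigned to its longest wavevector. The resulting count has size $|n|^2+|n|^3\delta\log\frac1\delta$ when $n$ is horizontal, and the passage from lattice points to volumes must then be made with great precision. We assign a triad to \emph{whichever of its two longest wavevectors has the larger value of $|\om|$}. This removes the logarithm. We can then afford to replace each lattice point by a small ball, which merely changes the constant in \eqref{de:up}.

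It remains to estimate a volume. In the plane of the triad, the three frequencies are a common multiple of the sines of three angles. Two of these angles serve as coordinates, with an explicit Jacobian, and the estimate reduces to the fact that three numbers close to $\pm1$ cannot add up to nearly zero.

\subsection{Literature}
The model, the well-posedness theorem and the overall route, from volumes to point counts to convolution estimates, are due to Cheng and Sakellaris \cite{CS}. Their count rests on a lattice point lemma for regions bounded by several Jordan curves, proved with the Jordan-Schoenflies theorem, and on estimates of elliptic integrals according to the ordering of four singular points \cite[\S\S4--5, Appendices A--B]{CS}. They use these elliptic integrals again for the Boussinesq system in \cite{CS2}. We know of no other proof of their theorem, and we use none of their lemmas. Their error estimate \cite[Theorem 1.4]{CS} is independent of the counting and is not discussed here.

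The deduction of a restricted convolution estimate from a point count goes back, for rotating fluids, to Babin, Mahalov and Nicolaenko \cite[Lemma 3.1]{BMN}, who treated exact resonances. Sharper arithmetic counts of exact resonances are due to Kishimoto and Yoneda \cite{KY}. Related counts for a different dispersion relation, that of odd viscosity, appear in the recent work \cite{LLS}.

Several of our tools are classical. Comparing lattice points with the volume of a neighbourhood is Gauss's argument. Locating a point by its bearings from two fixed points is the system of biangular coordinates. Describing a triad by its triangle and the rotation of its plane is customary in the spectral theory of rotating turbulence; see e.g. \cite{CJ}. The symmetrisation behind \eqref{comm} follows \cite[\S6]{CS}, and the final energy argument is the usual one for two-dimensional flows \cite{Temam}. Our contribution is the rule for assigning triads and the resulting count.

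\subsection{Outline}
Definitions and two standard facts on time-dependent functions are collected in \S\ref{s:pre}. In \S\ref{s:conv} we reduce the convolution estimate to a point count, and in \S\ref{s:balls} we reduce the count to a volume. The volume is estimated in \S\ref{s:vol}. Theorems \ref{thm:2D} and \ref{thm:NR} are proved in \S\ref{s:main}. Appendix \ref{s:op} comments on the size of the bandwidth.

\section{\bf Notation and Weak Solutions}\label{s:pre}

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $\hat c,\sL_1,\sL_2$, and $A\lesssim_sB$ if it may also depend on $s$. Set
\[
\ell:=\frac1{2(1+\sL_1+\sL_2)}<\frac12.
\]
Nonzero elements of $\Lambda$ have length at least $2\ell$. In particular $\nm s\vu\le(2\ell)^{s-s'}\nm{s'}\vu$ for $s\le s'$. The torus enters our constants only through powers of $\ell$ and $|\bTt|$, which accounts for the smooth dependence stated in Theorem \ref{thm:NR}.

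If $\vu$ is div-free and $(n,k,m)$ is a triad, then
\begin{equation}\label{div}
u_k\cdot m=-u_k\cdot n.
\end{equation}
Hence, by the Cauchy-Schwarz inequality, the Fourier coefficients of \eqref{def:B} satisfy
\begin{equation}\label{coef}
\big|\wB(\vu,\vv)_n\big|\le|\bTt|^{-1}|n|\,\nm0\vu\nm0\vv .
\end{equation}
So $\wB(\vu,\vv)$ is a distribution for $\vu,\vv\in H^0$. It is div-free and zero-mean, and it is real because $\cN=-\cN$. The operator $\cL$ multiplies the modes $\pm n$ by the same real skew-symmetric matrix, of norm at most 1. Thus it is bounded on $H^s$, and $\ip s{\cL\vu,\vu}=0$.

\begin{definition}\label{def:wk}
A global weak solution is a real, div-free field in $C([0,\infty);L^2(\bTt))$, with $\vU$ and $\nabla\vU$ square integrable on $[0,\infty)\times\bTt$, that satisfies \eqref{NR} in the sense of distributions.
\end{definition}

By continuity in time, this is equivalent to \cite[Definition 6.2]{CS}. The mean of a weak solution solves a homogeneous linear ODE, so it stays zero if it is zero initially.

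The only results we quote are the Lions-Magenes and Aubin-Lions lemmas \cite[Ch.\,III, Lemma 1.2 and Theorem 2.1]{Temam}, in the following form, for $T<\infty$.
\begin{itemize}
\item[(LM)] If $\vu\in L^2(0,T;H^{s+1})$ and $\pa_t\vu\in L^2(0,T;H^{s-1})$, then $\vu$ has a representative in $C([0,T];H^s)$, and $\nm s\vu^2$ is absolutely continuous with derivative $2\ip s{\pa_t\vu,\vu}$.
\item[(AL)] A bounded sequence in $L^2(0,T;H^{s+1})$ whose time derivatives are bounded in $L^2(0,T;H^{s-1})$ has a subsequence that converges in $L^2(0,T;H^s)$.
\end{itemize}

\section{\bf Restricted Convolution and the Assignment of Triads}\label{s:conv}

For $n\in\Lambda\setminus\{0\}$, let $K_n$ be the set of $k$ such that, with $m=-n-k$,
\begin{equation}\label{def:K}
(n,k,m)\in\cN,\qquad|m|\le\min\{|n|,|k|\},\qquad|\om(k)|\le|\om(n)|.
\end{equation}
Every triad of $\cN$ satisfies \eqref{def:K} after a permutation: put a shortest vector last, and order the other two by $|\om|$.

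\begin{lemma}\label{lem:conv}
Suppose that
\begin{equation}\label{count}
\#K_n\le C_\cN|n|^2\qquad\text{for all }n\in\Lambda\setminus\{0\}.
\end{equation}
Then all nonnegative sequences $f,g,h$ on $\Lambda\setminus\{0\}$ satisfy
\begin{equation}\label{conv}
\sum_{(n,k,m)\in\cN}\frac{f_n\,g_k\,h_m}{\max\{|n|,|k|,|m|\}}\le6\sqrt{C_\cN}\,\|f\|_{l^2}\|g\|_{l^2}\|h\|_{l^2}.
\end{equation}
\end{lemma}
\begin{proof}
By the symmetry of $\cN$, the left-hand side is at most the total of six sums over the triads \eqref{def:K}, which differ only in the order of $f,g,h$. The Cauchy-Schwarz inequality, first in $k$ and then in $n$, bounds a typical one by
\[
\sum_n\frac{f_n}{|n|}\sum_{k\in K_n}g_kh_{-n-k}\le\sqrt{C_\cN}\sum_nf_n\Big(\sum_kg_k^2h_{-n-k}^2\Big)^{1/2}\le\sqrt{C_\cN}\,\|f\|_{l^2}\|g\|_{l^2}\|h\|_{l^2}.\qedhere
\]
\end{proof}

\section{\bf From Point Counting to a Volume}\label{s:balls}

Fix $n\in\Lambda\setminus\{0\}$. For $\xi\in\bR^3\setminus\{0,-n\}$, we combine the two conditions on frequencies in \eqref{def:K} into one function,
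\[
G(\xi):=\max\big\{\Phi(n,\xi,-n-\xi),\ |\om(\xi)|-|\om(n)|\big\}.
\]
With $b:=2\hat c+4$, define
\[
V_n:=\big\{\xi:\ |\xi+n|\le2|n|\ \text{ and }\ |\xi+n|\,G(\xi)\le b\big\}.
\]

\begin{lemma}\label{lem:balls}
Under \eqref{de:up}, we have $\#K_n\le\ell^{-3}\vol(V_n)$.
\end{lemma}
\begin{proof}
The open balls of radius $\ell$ centred on $\Lambda$ are disjoint and have volume greater than $\ell^3$. So it suffices to show that $\xi\in V_n$ whenever $|\xi-k|<\ell$ for some $k\in K_n$.

Let $m=-n-k$. Since $2\ell\le|m|\le\min\{|n|,|k|\}$, we have $\xi\notin\{0,-n\}$ and
\[
|\xi+n|\le2|m|\le2|n|.
\]
Also $G(k)\le\hat c/|m|$, by \eqref{def:K} and \eqref{de:up}. Any nonzero vectors $y,z$ satisfy
\[
|\om(y)-\om(z)|\le\Big|\frac y{|y|}-\frac z{|z|}\Big|\le\frac{2|y-z|}{|z|}.
\]
Thus, in passing from $k$ to $\xi$, each of the two variable frequencies in $G$ changes by at most $1/|m|$. It follows that $G(\xi)\le(\hat c+2)/|m|\le b/|\xi+n|$.
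\end{proof}

\section{\bf Volume Estimate in Angular Coordinates}\label{s:vol}

All implied constants in this section are absolute.

\begin{theorem}\label{thm:vol}
We have $\vol(V_n)\lesssim b\,|n|^2$.
\end{theorem}

\subsection{The coordinates}
Let $e_\phi$, $\phi\in[0,2\pi)$, run round the unit circle orthogonal to $n$, starting from a point with the largest vertical component. Then $e_3\cdot e_\phi=\sqrt{1-\om(n)^2}\,\cos\phi$. Each $\xi$ off the line $\bR n$ has cylindrical coordinates
\[
\xi=p\,\frac n{|n|}+q\,e_\phi,\qquad p\in\bR,\quad q>0.
\]
Let $\alpha,\beta\in(0,\pi)$ be the angles that $\xi$ and $\xi+n$ make with $n$, so that
\[
\cot\alpha=\frac pq,\qquad\cot\beta=\frac{p+|n|}q.
\]
These angles determine $(p,q)$. Their gradients in $(p,q)$ are $(-q,p)/|\xi|^2$ and $(-q,p+|n|)/|\xi+n|^2$, whose determinant has modulus $q|n|/(|\xi|^2|\xi+n|^2)$. Therefore
\begin{equation}\label{Jac}
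\rd\xi=q\,\rd p\,\rd q\,\rd\phi=\frac{|\xi|^2|\xi+n|^2}{|n|}\,\rd\nu,\qquad\text{where}\quad\rd\nu:=\rd\alpha\,\rd\beta\,\rd\phi.
\end{equation}

At fixed $\phi$, write $(e_3\cdot e_\phi,\,\om(n))=R\,(\cos\theta,\sin\theta)$ with $R\ge0$. Since $\xi/|\xi|=\cos\alpha\,\frac n{|n|}+\sin\alpha\,e_\phi$, and likewise for $\xi+n$, the three frequencies are
\begin{equation}\label{sines}
\om(n)=R\sin\theta,\qquad\om(\xi)=R\sin(\alpha+\theta),\qquad\om(-n-\xi)=-R\sin(\beta+\theta).
\end{equation}
Moreover $R^2=\om(n)^2+(1-\om(n)^2)\cos^2\phi$, so
\begin{equation}\label{R}
R\ge|\om(n)|\qquad\text{and}\qquad R\ge|\cos\phi|.
\end{equation}

\subsection{Angular measure of sublevel sets}
We first work in a single plane.

\begin{lemma}\label{lem:plane}
Let $a\in[0,1]$ and $\ep\in(0,\frac1{10}]$, and let $I$ be an interval of length $\pi$. The set of $(\alpha,\beta)\in I^2$ satisfying
\[
|\sin\alpha|\le a+\ep\qquad\text{and}\qquad\min_{\pm,\pm}|a\pm\sin\alpha\pm\sin\beta|\le\ep
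\]
has area $\lesssim\ep(a+\ep)$.
\end{lemma}
\begin{proof}
The conditions imply $|\sin\beta|\le2(a+\ep)$. Hence both angles lie in a fixed subset of $I$ of measure $\lesssim a+\ep$.

Next, at least one of $|\sin\alpha|,|\sin\beta|$ is at most $\frac34$. Otherwise $a$, $|\sin\alpha|$ and $|\sin\beta|$ would all lie in $[0.65,1]$, and every signed sum of them would have modulus at least $0.3>\ep$.

Consider the part of the set where $|\sin\beta|\le\frac34$. For fixed $\alpha$, the number $|\sin\beta|$ is within $\ep$ of one of the two values $|a\pm\sin\alpha|$. Since $|\cos\beta|\ge\frac12$, this confines $\beta$ to a set of measure $\lesssim\ep$. By Fubini's theorem, this part has area $\lesssim\ep(a+\ep)$. The part where $|\sin\alpha|\le\frac34$ is treated in the same way with the angles exchanged.
\end{proof}

\begin{lemma}\label{lem:ang}
For every $\rho>0$, we have $\nu\{G\le\rho\}\lesssim\rho$.
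\end{lemma}
\begin{proof}
By \eqref{R}, the angles $\phi$ with $R<10\rho$ form a set of measure $\lesssim\rho$. Each slice $\phi=\mathrm{const}$ has area at most $\pi^2$ in $(\alpha,\beta)$, so these angles contribute $\lesssim\rho$.

For any other $\phi$, use \eqref{sines} and apply Lemma \ref{lem:plane} to the angles $\alpha+\theta,\beta+\theta$, with $a=|\om(n)|/R$ and $\ep=\rho/R$. With $\lambda:=|\om(n)|+\rho$, the slice of $\{G\le\rho\}$ has area $\lesssim\rho\lambda/R^2$. By \eqref{R} we have $\lambda\le2R$ and $\lambda^2+\cos^2\phi\le5R^2$. So these angles contribute
\[
\lesssim\rho\int_0^{2\pi}\frac{\lambda\,\rd\phi}{\lambda^2+\cos^2\phi}=\frac{2\pi\rho}{\sqrt{1+\lambda^2}}\le2\pi\rho.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:vol}}
On $V_n$ we have $|\xi|\le3|n|$, and $|\xi+n|>\tau$ implies $G(\xi)\le b/\tau$. By \eqref{Jac}, the layer-cake formula and Lemma \ref{lem:ang},
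\[
\vol(V_n)\le9|n|\int_{V_n}|\xi+n|^2\,\rd\nu\le9|n|\int_0^{2|n|}2\tau\,\nu\{G\le b/\tau\}\,\rd\tau\lesssim b\,|n|^2.\pushQED{\qed}\qedhere\popQED
\]

\section{\bf Proofs of the Main Theorems}\label{s:main}

By Lemma \ref{lem:balls} and Theorem \ref{thm:vol}, the counting condition \eqref{count} holds with $C_\cN$ an absolute multiple of $(1+\hat c)\ell^{-3}$. Thus \eqref{conv} is available.

\begin{proof}[Proof of Theorem \ref{thm:2D}]
Since $\vw$ is div-free,
\begin{equation}\label{form}
\ip s{\wB(\vu,\vv),\vw}=\ri\,|\bTt|\sum_{(n,k,m)\in\cN}(u_k\cdot m)(v_m\cdot w_n)\,|n|^{2s}.
\end{equation}
Write $N:=\max\{|n|,|k|,|m|\}$. Then $N\le2\max\{|n|,|m|\}$, while $|u_k\cdot m|\le|u_k|\min\{|n|,|m|\}$ by \eqref{div}. Hence
\begin{equation}\label{symbol}
|u_k\cdot m|\le\frac{2|n|\,|m|}N\,|u_k|.
\end{equation}
Together with $|n|^s\le2^s(|k|^s+|m|^s)$, this bounds the modulus of the summand in \eqref{form} by
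\[
\frac{2^{s+1}}N\big(|m|^{s+1}+|k|^s|m|\big)|n|^{s+1}\,|u_k|\,|v_m|\,|w_n|.
\]
Now \eqref{conv} gives \eqref{tri} and shows that the sum converges absolutely.

For $\vv=\vw$, exchange $n$ and $m$ and use \eqref{div}. The terms with $|m|=|n|$ cancel, and the others pair up:
\[
\ip s{\wB(\vu,\vw),\vw}=\ri\,|\bTt|\sum_{(n,k,m)\in\cN,\ |m|<|n|}(u_k\cdot m)(w_m\cdot w_n)\big(|n|^{2s}-|m|^{2s}\big).
\]
Put $\tau=|m|/|n|<1$. The mean value theorem gives $1-\tau^{2s}\le2(1-\tau^s)\le2s\tau^{r-1}(1-\tau)$, and $|n|(1-\tau)\le|k|$. Therefore
\begin{align*}
|n|\,|m|\big(|n|^{2s}-|m|^{2s}\big)&\le2s\,|k|\,|m|^r\,|n|^{s-r}\,|n|^{s+1}\\
&\le s2^{s+1}\big(|k|\,|m|^s+|k|^{s+1-r}|m|^r\big)|n|^{s+1}.
\end{align*}
Applying \eqref{symbol} and \eqref{conv} proves \eqref{comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NR}]
By \eqref{tri} and duality,
\begin{equation}\label{dual}
\nm{s-1}{\wB(\vu,\vv)}\lesssim_s\nm s\vu\nm{s+1}\vv.
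\end{equation}
Let $X_T^s:=L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1})$.

\smallskip
\emph{Bounds.} Let $\vU\in X_T^s$ solve \eqref{NR} in the sense of distributions. By \eqref{dual}, $\pa_t\vU\in L^2(0,T;H^{s-1})$. So (LM) gives $\vU\in C([0,T];H^s)$ and
\begin{equation}\label{ident}
\frac12\frac{\rd}{\rd t}\nm s\vU^2+\mu\nm{s+1}\vU^2=-\ip s{\wB(\vU,\vU),\vU}.
\end{equation}
This also holds with $0$ in place of $s$, in which case the right-hand side vanishes by \eqref{comm}. That proves \eqref{energy}.

For general $s$, whether $r=s$ or $r=1$, estimate \eqref{comm} bounds the right-hand side by a multiple of $\nm1\vU\nm s\vU\nm{s+1}\vU$. Let $Y(t):=\nm s{\vU(t)}^2+\mu\int_0^t\nm{s+1}\vU^2$. Young's inequality yields $Y'\lesssim_s\mu^{-1}\nm1\vU^2\,Y$. Since $\int_0^T\nm1\vU^2\,\rd t\le\nm0{\vU_0}^2/(2\mu)$ by \eqref{energy}, Gr\"onwall's inequality gives \eqref{global}.

\smallskip
\emph{Stability and uniqueness.} If $\vU,\vU'\in X_T^s$ are solutions and $\vw=\vU-\vU'$, then (LM), \eqref{comm} and \eqref{tri} give
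\begin{align*}
\frac12\frac{\rd}{\rd t}\nm s\vw^2+\mu\nm{s+1}\vw^2&=-\ip s{\wB(\vU,\vw),\vw}-\ip s{\wB(\vw,\vU'),\vw}\\
&\lesssim_s\big(\nm{s+1}\vU+\nm{s+1}{\vU'}\big)\nm s\vw\nm{s+1}\vw.
\end{align*}
The same use of Young's and Gr\"onwall's inequalities proves \eqref{stable}. Every weak solution with zero-mean datum lies in $X_T^0$, so the case $s=0$ gives uniqueness.

\smallskip
\emph{Existence.} Let $\Pi_M$ be the projection onto the modes $|n|\le M$. On the finite-dimensional space $\Pi_MH^0$, solve the ODE
\[
\pa_t\vV^M+\Pi_M\wB(\vV^M,\vV^M)=\Omega\cL\vV^M+\mu\Delta\vV^M,\qquad\vV^M(0)=\Pi_M\vU_0.
\]
The projection drops out on pairing with $\vV^M$, so \eqref{ident} holds for $\vV^M$, and hence so do \eqref{energy} and \eqref{global} with datum $\Pi_M\vU_0$. Thus $\vV^M$ exists for all time and is bounded in $X_T^s$ uniformly in $M$. By \eqref{dual}, $\pa_t\vV^M$ is bounded in $L^2(0,T;H^{s-1})$.

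By (AL), weak compactness and a diagonal argument, a subsequence converges in $L^2(0,T;H^s)$, for every $T$, to a field $\vU\in X_T^s$. By \eqref{coef} and bilinearity, each Fourier coefficient of $\wB(\vV^M,\vV^M)$ converges in $L^1(0,T)$ to that of $\wB(\vU,\vU)$. We may therefore pass to the limit in the time-integrated equation of each mode, and $\vU$ solves \eqref{NR} with datum $\vU_0$. The first step now gives continuity in $H^s$, \eqref{energy} and \eqref{global}, and letting $T\to\infty$ gives $\vU\in L^2([0,\infty);H^{s+1})$.
\end{proof}

By \eqref{global}, \eqref{ident} and \eqref{comm}, both $\nm s\vU^2$ and its time derivative are integrable on $[0,\infty)$. So $\nm s{\vU(t)}\to0$, and its supremum over $t\ge0$ is a maximum, as it is written in \cite{CS}.

\appendix

\section{\bf On the Size of the Bandwidth}\label{s:op}

These comments are not used in the proofs. The bound \eqref{count} is consistent with the logarithmic lower bounds in \cite[Appendix C]{CS}. Those count triads whose longest vector $n$ is horizontal or nearly so, and whose second longest vector $k$ has $|\om(k)|>|\om(n)|$. Under \eqref{def:K}, such triads are assigned to $k$.

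On the other hand, the order $(\text{wavenumber})^{-1}$ cannot be improved in the convolution estimate \eqref{conv}. Take $\sL_1=\sL_2=1$, integers $1\le J\le N$, and
\[
S:=\{n\in\bZ^3:\ N\le n_1\le2N,\ |n_2|\le N,\ |n_3|\le J\}.
\]
For $n,k\in S$ and $m=-n-k$, all three lengths are comparable to $N$, and $\Phi(n,k,m)\le3J/N$. Suppose $\delta\ge3J/N$ on these triads. Let $f=g$ be the indicator of $S$ and let $h$ be the indicator of $-(S+S)$. The left-hand side of \eqref{conv} is then $\gtrsim(\#S)^2/N$, while the product of the norms is $\lesssim(\#S)^{3/2}$. As $\#S$ is comparable to $N^2J$, the constant in \eqref{conv} must be $\gtrsim\sqrt J$. Hence no estimate of the form \eqref{conv} holds if $\delta\cdot\min\{|n|,|k|,|m|\}$ tends to infinity with the smallest wavenumber. This says nothing about whether \eqref{NR} itself is well-posed for such bandwidths.

\end{document}
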